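\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\hh}{\widehat{h}}

\begin{document}

\title[Secant Varieties of the Varieties of Reducible Hypersurfaces]{An Elementary Approach to the Secant Varieties of the Varieties of Reducible Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\X_{n-1,\lambda}$ be the variety of forms in $n$ variables that factor with degrees prescribed by a partition $\lambda$. Catalisano, Geramita, Gimigliano, Harbourne, Migliore, Nagel and Shin conjectured a formula for the dimension of each secant variety $\sigma_\ell(\X_{n-1,\lambda})$, and their main theorem establishes it in six ranges of the parameters. We give a short, self-contained proof of that theorem. Their passage through a join and its linear sections is replaced by a specialization to binary forms and a rank estimate. Anick's theorem and Fr\"oberg's inequality are not needed. We prove both maximal rank statements that we use; in particular, we obtain the Hochster--Laksov theorem from a single dimension count.
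\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\kk$ of characteristic zero and let $S=\kk[x_1,\dots,x_n]$, with $n\ge 3$. Write $N_j=\dim_\kk [S]_j$, so that $N_j=\binom{j+n-1}{n-1}$ for $j\ge0$ and $N_j=0$ for $j<0$. To a partition $\lambda=[d_1,\dots,d_r]$ of $d$, with $d_1\ge\dots\ge d_r\ge1$ and $r\ge2$, one attaches the variety
\[
\X_{n-1,\lambda}=\{[F_1\cdots F_r] \mid 0\ne F_i\in[S]_{d_i}\}\subset\PP([S]_d),
\]
of dimension $\sum_i (N_{d_i}-1)$. For plane curves it goes back to Mammana \cite{M}. Given $\ell\ge2$, we are concerned with the dimension of the secant variety $\sigma_\ell(\X_{n-1,\lambda})$, the closure of the set of classes of sums of $\ell$ such products.

Early work on this question dealt with special parameters: with $r=2$ in \cite{CCG}, with $\lambda=[1,\dots,1]$ in \cite{AB,A}, and with $n=3$, $\ell=2$ in \cite{CGGS}. More recent results in these directions include \cite{TV,BBOV}. An answer for all parameters was proposed by Catalisano, Geramita, Gimigliano, Harbourne, Migliore, Nagel and Shin \cite{C7}. To state it, put $s=d_2+\dots+d_r$ and, for $0\le j\le d$, let
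\begin{equation}\label{eq:aj}
\begin{split}
a_j=a_j(\ell)={}&\sum_{k=0}^{\ell}(-1)^k\binom{\ell}{k}N_{j-ks}-\ell\sum_{i=2}^r\bigl(N_{j-d+d_i}-N_{j-d}\bigr)\\
&+\binom{\ell}{2}N_{j+2d_2-2d}+\ell(\ell-1)N_{j+d_1+d_2-2d}.
\end{split}
\end{equation}
These are the integers of \cite[Definition 5.10]{C7}, with the terms regrouped.

\begin{conj}[{\cite[Conjecture 1.1]{C7}}]\label{conj:main}
For all $n$, $\ell$ and $\lambda$ as above:
\begin{itemize}
\item[(a)] $\sigma_\ell(\X_{n-1,\lambda})=\PP([S]_d)$ exactly when one of $a_s,\dots,a_d$ fails to be positive.
\item[(b)] In the remaining cases $\sigma_\ell(\X_{n-1,\lambda})$ has dimension $N_d-1-a_d$, that is,
\[
\ell\dim\X_{n-1,\lambda}+\ell-1-\sum_{k=2}^{\ell}(-1)^k\binom{\ell}{k}N_{d-ks}-\binom{\ell}{2}N_{2d_2-d}-\ell(\ell-1)N_{d_1+d_2-d}.
\]
\end{itemize}
\end{conj}

Our purpose is to give a simple proof of the main theorem of their paper.

\begin{thm}[{\cite[Theorem 1.2]{C7}}]\label{thm:main}
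Each of the following conditions guarantees that Conjecture \ref{conj:main} holds for $n$, $\ell$ and $\lambda$:
\begin{itemize}
\item[(a)] $2\ell\le n$, or $\ell\ge\binom{s+n-1}{n-1}$;
\item[(b)] $r=2$, together with {\rm(i)} $2\ell\le n+1$, or {\rm(ii)} $\lambda=[d-1,1]$, or {\rm(iii)} $n=3$;
\item[(c)] $r\ge3$ and $n\le\ell\le1+\frac{d_1+n-1}{s}$.
\end{itemize}
\end{thm}

By Terracini's Lemma, the task is to find the Hilbert function, in degree $d$, of a sum of $\ell$ ideals of codimension two. The method of \cite{C7} is to form the join of the corresponding schemes in $\PP^{n\ell-1}$, to show by the Hilbert--Burch theorem and the K\"unneth formula that it is arithmetically Cohen--Macaulay, and to compare its diagonal section with a general linear section. This settles the range $2\ell\le n$. Part (b) is then deduced from Fr\"oberg's inequality \cite{F}, the Strong Lefschetz Property of monomial complete intersections \cite{St,W}, the Hochster--Laksov theorem \cite{HL}, and Anick's proof of Fr\"oberg's Conjecture in three variables \cite{An}. Part (c) uses a binomial identity.

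We stay in the ring $S$, and we simplify the proof in three places.

First, for $r\ge3$ and $\ell\le n$, the inequality $\dim\sigma_\ell(\X_{n-1,\lambda})\le N_d-1-a_d$ is an immediate rank estimate. For $2\ell\le n$ it therefore suffices to give one example with equality, and binary forms in disjoint pairs of variables provide it. No join and no Cohen--Macaulay property of the codimension two ideals is required. The same estimate, at $\ell=n$, gives part (c).

Second, the numerical condition in Conjecture \ref{conj:main}(a) persists when $\ell$ increases. This reduces (b)(iii) to the case $\ell=2$, which belongs to (b)(i), and so removes Anick's theorem from the proof. It also shows that (c) need only be checked at $\ell=n$.

Third, (b)(ii) amounts to the Hochster--Laksov theorem, whose original proof stratifies a variety of syzygies (see \cite[Section 2]{BDL} for an account and an extension). We count linear functionals on the cokernel instead. Debarre and Manivel \cite[Section 2]{DM} used such a count to prove surjectivity in their study of Fano schemes. We observe that, read as a bound on the dimension of a fibre, it gives the injective and the surjective case at once.

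For (b)(i) we follow \cite{CCG,C7} in using the Strong Lefschetz Property, and we include the short proof of it due to Reid, Roberts and Roitman \cite{RRR}. Thus the only facts taken for granted are textbook ones: generic smoothness, the theorem on the dimension of fibres, and the facts that being a regular sequence is an open condition on forms of degrees $e_1,\dots,e_k$ and that the quotient of $S$ by such a sequence has Hilbert series $\prod_i(1-t^{e_i})/(1-t)^n$.

In Section \ref{sec:setup} we restate the conjecture as an equality of two integers and treat the range $\ell\ge N_s$. Section \ref{sec:three} deals with $r\ge3$ and Section \ref{sec:two} with $r=2$; the proof of Theorem \ref{thm:main} is assembled at the end of the latter. Section \ref{sec:comments} records two by-products and a question.

\section{Hilbert Functions and the Dimension of Secant Varieties}\label{sec:setup}

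In this section we describe the actual and the predicted codimension of the secant variety, and collect the properties of the integers $a_j$ that will be used to compare them.

\begin{nota}
A \emph{configuration} is a family $\bF=(F_{p,i})$ of forms $F_{p,i}\in[S]_{d_i}$, where $1\le p\le\ell$ and $1\le i\le r$. We put
\[
G_{p,i}=\prod_{k\ne i}F_{p,k},\qquad A(\bF)=S/(G_{p,i}\mid 1\le p\le \ell,\ 1\le i\le r),
\]
and
\[
h_\ell=\min_{\bF}\ \dim_\kk[A(\bF)]_d,\qquad
\hh_\ell=\begin{cases}a_d&\text{if $a_0,\dots,a_d$ are all positive,}\\ 0&\text{otherwise.}\end{cases}
\]
By semicontinuity of rank, a general configuration attains the minimum $h_\ell$.
\end{nota}

The first assertion below is Terracini's Lemma in our setting.

\begin{prop}\label{prop:terracini}
The codimension of $\sigma_\ell(\X_{n-1,\lambda})$ in $\PP([S]_d)$ is $h_\ell$, and Conjecture \ref{conj:main} is equivalent to the equality $h_\ell=\hh_\ell$.
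\end{prop}

\begin{proof}
The affine cone over the secant variety is the closure of the image of the map $\bF\mapsto\sum_pF_{p,1}\cdots F_{p,r}$. In characteristic zero, its dimension is the generic rank of the differential. The differential at $\bF$ has image $\sum_{p,i}G_{p,i}[S]_{d_i}$, hence cokernel $[A(\bF)]_d$. The second assertion follows, since $a_j=N_j>0$ for $0\le j<s$.
\end{proof}

\begin{lem}\label{lem:num}
Let $Q=1-\sum_{i=1}^rt^{d-d_i}+(r-1)t^d$.
\begin{itemize}
\item[(a)] For $0\le j\le d$, the coefficient of $t^j$ in $Q^\ell/(1-t)^n$ is $a_j$.
\item[(b)] If some graded quotient of $S$ has dimension $\max\{0,a_j\}$ in each degree $j\le d$, then $\hh_\ell=\max\{0,a_d\}$.
\item[(c)] If $h_\ell=\hh_\ell=0$, then $h_{\ell+1}=\hh_{\ell+1}=0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $(i,k)\ne(1,1)$, then $t^{d-d_i}t^{d-d_k}$ has degree at least $2d-d_1-d_2$, which equals $d$ for $r=2$ and exceeds $d$ for $r\ge3$. Hence, modulo $t^{d+1}$,
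\[
Q^\ell\equiv(1-t^s)^\ell-\ell\sum_{i=2}^r(t^{d-d_i}-t^d)+\binom{\ell}{2}t^{2d-2d_2}+\ell(\ell-1)t^{2d-d_1-d_2}.
\]
Now multiply by $(1-t)^{-n}=\sum_jN_jt^j$ and compare with \eqref{eq:aj}.

(b) If $a_j\le0$ for some $j\le d$, the quotient vanishes in degree $j$. It then vanishes in degree $d$, so $a_d\le0$.

(c) Clearly $h_{\ell+1}\le h_\ell$. Suppose that $a_j(\ell+1)>0$ for $0\le j\le d$. By (a), with $a_j=0$ for $j<0$,
\[
a_j(\ell)=a_j(\ell+1)+\sum_{i=1}^ra_{j-d+d_i}(\ell)-(r-1)a_{j-d}(\ell).
\]
For $j<d$ the last term vanishes, so $a_j(\ell)\ge1$ for $0\le j<d$ by induction on $j$. For $j=d$ we then get $a_d(\ell)\ge1+r-(r-1)>0$. This contradicts $\hh_\ell=0$.
\end{proof}

For large $\ell$ we argue as in \cite[Proposition 5.14]{C7}.

\begin{prop}\label{prop:large}
If $\ell\ge N_s$, then $h_\ell=\hh_\ell=0$.
\end{prop}

\begin{proof}
Choose the $F_{p,i}$ to be monomials, in such a way that every monomial of degree $s$ occurs among the $G_{p,1}$. Then $[A(\bF)]_s=0$, so $h_\ell=0$. Moreover, $a_s\le N_s-\ell\le0$.
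\end{proof}

\section{Forms with at Least Three Factors}\label{sec:three}

Throughout this section $r\ge3$. We first bound $h_\ell$ by working modulo the forms $G_{p,1}$. The Koszul complex on $\ell$ forms of degree $s$ appears in \cite[Remark 3.8]{C7} as an interpretation of the finished formula; here it is the starting point. A related bound for two factors is used in \cite[Section 2]{BBOV}.

\begin{lem}\label{lem:bounds}
Let $\ell\le n$, and let $b$ be the coefficient of $t^d$ in $(1-t^s)^\ell/(1-t)^n$. Then
\[
a_d\le h_\ell\le b.
\]
\end{lem}

\begin{proof}
Let $\bF$ be general. The forms $G_{1,1},\dots,G_{\ell,1}$ are a regular sequence, because they become $x_1^s,\dots,x_\ell^s$ when $F_{p,i}=x_p^{d_i}$. So $C=S/(G_{1,1},\dots,G_{\ell,1})$ satisfies $\dim_\kk[C]_d=b$. The space $[A(\bF)]_d$ is the quotient of $[C]_d$ by the images of the maps
\[
\times G_{p,i}\colon[S]_{d_i}\longrightarrow[C]_d\qquad(1\le p\le\ell,\ 2\le i\le r).
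\]
Such a map has $F_{p,i}\neq 0$ in its kernel, since $F_{p,i}G_{p,i}=F_{p,1}G_{p,1}$. Therefore
\[
b\ \ge\ h_\ell\ \ge\ b-\ell\sum_{i=2}^r(N_{d_i}-1).
\]
The right-hand side is $a_d$, as the last two terms of \eqref{eq:aj} vanish for $r\ge3$.
\end{proof}

Next we show that the lower bound is attained when $2\ell\le n$. As in \cite{C7}, the power $Q^\ell$ comes from a tensor product. Our factors have only two variables each, so that their product is already a quotient of $S$.

\begin{lem}\label{lem:binary}
If $2\ell\le n$, then $A(\bF)$ has Hilbert series $Q^\ell/(1-t)^n$ for some configuration $\bF$.
\end{lem}

\begin{proof}
Choose pairwise coprime forms $f_1,\dots,f_r\in\kk[x,y]$ of degrees $d_1,\dots,d_r$, and put $g_i=\prod_{k\ne i}f_k$. If $\sum_iu_ig_i=0$, then $f_i$ divides $u_ig_i$, and hence $u_i$. Thus the relations among the $g_i$ are the vectors $(v_1f_1,\dots,v_rf_r)$ with $\sum_iv_i=0$. They form a free module with $r-1$ generators of degree $d$, so $\kk[x,y]/(g_1,\dots,g_r)$ has Hilbert series $Q/(1-t)^2$. For $F_{p,i}=f_i(x_{2p-1},x_{2p})$, the ring $A(\bF)$ is the tensor product over $\kk$ of $\ell$ copies of this ring and a polynomial ring in $n-2\ell$ variables.
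\end{proof}

\begin{thm}\label{thm:three}
Let $r\ge3$. Then $h_\ell=\hh_\ell$ provided that
\begin{itemize}
\item[(a)] $2\ell\le n$, \quad or
\item[(b)] $\ell\ge n$ and $d>n(s-1)$.
\end{itemize}
\end{thm}

\begin{proof}
(a) The ring of Lemma \ref{lem:binary} has dimension $a_j$ in each degree $j\le d$. Hence $h_\ell\le a_d$, and $\hh_\ell=a_d$ by Lemma \ref{lem:num}(b). Lemma \ref{lem:bounds} gives $h_\ell\ge a_d$.

(b) For $\ell=n$, the series in Lemma \ref{lem:bounds} is $(1+t+\dots+t^{s-1})^n$, a polynomial of degree less than $d$. So $b=0$ and $a_d\le h_n=0$, whence $\hh_n=0$. Now apply Lemma \ref{lem:num}(c).
\end{proof}

\section{Forms with Two Factors}\label{sec:two}

Now let $r=2$. Then $A(\bF)$ is the quotient of $S$ by the $2\ell$ forms $F_{p,i}$ themselves, and
\[
Q=(1-t^{d_1})(1-t^{d_2}).
\]
We need two maximal rank statements. The first is due to Stanley \cite{St} and Watanabe \cite{W}; the idea of proving it by differentiation is from \cite{RRR}.

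\begin{lem}\label{lem:slp}
Let $J=(x_1^{e_1},\dots,x_n^{e_n})$ with all $e_k\ge1$, and put $B=S/J$, $\tau=\sum_k(e_k-1)$ and $L=x_1+\dots+x_n$. For $0\le i\le j$, the map $\times L^{j-i}\colon[B]_i\to[B]_j$ is injective if $i+j\le\tau$ and surjective if $i+j\ge\tau$.
\end{lem}

\begin{proof}
We prove injectivity by induction on $i$, for all exponents $e_k$ simultaneously. For $i=0$, note that $L^j$ involves every monomial of degree $j$, and one of these lies outside $J$ because $j\le\tau$. Let $i>0$, and suppose that $L^{j-i}f\in J$, where $f\ne0$ is a form of degree $i$ none of whose monomials lies in $J$. Some variable, say $x_1$, occurs in $f$; in particular $e_1\ge2$. Put $\partial=\partial/\partial x_1$ and $J'=(x_1^{e_1-1},x_2^{e_2},\dots,x_n^{e_n})$. Then $J'$ contains $J$ and $\partial J$ but not $\partial f$, and
\[
L^{j-i+1}\,\partial f=\partial(L^{j-i+1}f)-(j-i+1)L^{j-i}f\in J'.
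\]
As $(i-1)+j\le\tau-1$, this contradicts the inductive hypothesis for $J'$.

For surjectivity we may assume $j\le\tau$, since otherwise $[B]_j=0$. The monomial bases show that the pairings $[B]_k\times[B]_{\tau-k}\to[B]_\tau\cong\kk$ are perfect. So the transpose of our map is $\times L^{j-i}\colon[B]_{\tau-j}\to[B]_{\tau-i}$, which is injective when $i+j\ge\tau$.
\end{proof}

\begin{thm}\label{thm:two}
Let $r=2$. If $2\ell\le n+1$ or $n=3$, then $h_\ell=\hh_\ell$.
\end{thm}

\begin{proof}
If $2\ell\le n$, a general configuration is a regular sequence. Then $A(\bF)$ has Hilbert series $Q^\ell/(1-t)^n$, and Lemma \ref{lem:num}(a),(b) gives $h_\ell=a_d=\hh_\ell$.

Let $2\ell=n+1$, and list the degrees of the forms in a configuration as $e_1,\dots,e_n,d_1$. Suppose that the first $n$ forms are a regular sequence, with quotient ring $B$. Then $[A(\bF)]_j$ is the cokernel of the multiplication $[B]_{j-d_1}\to[B]_j$ by the last form, while Lemma \ref{lem:num}(a) gives
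\[
a_j=\dim_\kk[B]_j-\dim_\kk[B]_{j-d_1}\qquad(0\le j\le d).
\]
Thus $\dim_\kk[A(\bF)]_j\ge\max\{0,a_j\}$; in particular this holds for general $\bF$. By Lemma \ref{lem:slp}, equality holds for all $j\le d$ when the forms are $x_1^{e_1},\dots,x_n^{e_n},L^{d_1}$. Hence $h_\ell=\max\{0,a_d\}=\hh_\ell$ by Lemma \ref{lem:num}(b).

Finally, let $n=3$. The preceding paragraph applies to $\ell=2$, with $(e_1,e_2,e_3)=(d_1,d_2,d_2)$ and $\tau=d+d_2-3$. By Lemma \ref{lem:slp}, the map $\times L^{d_1}\colon[B]_{d_2}\to[B]_d$ is surjective. So $\hh_2=h_2=0$, and Lemma \ref{lem:num}(c) takes care of all larger $\ell$.
\end{proof}

The second statement is the theorem of Hochster and Laksov \cite{HL}. The stratification in the proof, and the bound on the dimension of its strata, are those of \cite[Section 2]{DM}.

\begin{lem}\label{lem:hl}
Let $R$ be a polynomial ring over $\kk$ in $m\ge1$ variables, let $d\ge3$, and let $g_1,\dots,g_\ell\in[R]_{d-1}$ be general. Then
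\[
\dim_\kk[R/(g_1,\dots,g_\ell)]_d=\max\{0,\ \dim_\kk[R]_d-\ell m\}.
\]
\end{lem}

\begin{proof}
Call the left-hand side $h$; it is clearly at least the right-hand side. Let $M_c=\binom{c+d-1}{d}$ be the number of monomials of degree $d$ in $c$ variables. Put $V=([R]_{d-1})^\ell$ and
\[
Z=\{(g,\varphi)\in V\times[R]_d^*\mid\varphi(g_p[R]_1)=0\text{ for }p=1,\dots,\ell\}.
\]
The fibre of $Z$ over a general $g\in V$ is a vector space of dimension $h$, so $\dim Z\ge\dim V+h$.

Now sort the functionals $\varphi$ by the rank $c$ of the bilinear form $(u,v)\mapsto\varphi(uv)$ on $[R]_1\times[R]_{d-1}$. The left kernel $U$ of this form has codimension $c$ in $[R]_1$, so it varies in a Grassmannian of dimension $c(m-c)$. Moreover, $\varphi$ factors through $[R/(U)]_d$, which has dimension $M_c$. Hence the functionals of rank $c$ form a locally closed set of dimension at most $M_c+c(m-c)$. Over each of them, the fibre of $Z$ consists of the $g$ with every $g_p$ in the right kernel, and has codimension $c\ell$ in $V$. Comparing the two projections, we find that
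\begin{equation}\label{eq:count}
h\le M_c+c(m-c)-c\ell\qquad\text{for some $c$ with }0\le c\le m.
\end{equation}
If $c=0$, then $h=0$ and we are done. For $c\ge1$, the quantity $M_c/c=\frac1d\binom{c+d-1}{d-1}$ satisfies
\[
\frac{M_{c+1}}{c+1}-\frac{M_c}{c}=\frac1d\binom{c+d-1}{d-2}\ge\frac1d\binom{d}{2}\ge1.
\]
So $M_c/c+(m-c)\le M_m/m$, and \eqref{eq:count} gives $h\le\frac cm(M_m-\ell m)\le\max\{0,M_m-\ell m\}$.
\end{proof}

\begin{thm}\label{thm:linear}
If $\lambda=[d-1,1]$, then $h_\ell=\hh_\ell$.
\end{thm}

\begin{proof}
Here $N_s=n$, so by Proposition \ref{prop:large} and Theorem \ref{thm:two} we may assume $\ell<n<2\ell$. If $d=2$, then $2\ell$ general linear forms span $[S]_1$ and $a_1=n-2\ell<0$, so $h_\ell=\hh_\ell=0$.

Let $d\ge3$ and let $\bF$ be general. Modulo the $\ell$ linear forms in $\bF$, the ring $S$ becomes a polynomial ring $R$ in $m=n-\ell$ variables, and $A(\bF)$ is the quotient of $R$ by $\ell$ general forms of degree $d-1$. On the other hand,
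\[
\frac{Q^\ell}{(1-t)^n}=\frac{(1-t^{d-1})^\ell}{(1-t)^m}\equiv\frac{1-\ell t^{d-1}}{(1-t)^m}\pmod{t^{d+1}},
\]
so $a_j=\dim_\kk[R]_j-\ell\dim_\kk[R]_{j-d+1}$. Thus $\dim_\kk[A(\bF)]_j=\max\{0,a_j\}$, trivially for $j<d$ and by Lemma \ref{lem:hl} for $j=d$. We conclude by Lemma \ref{lem:num}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:terracini} we must show that $h_\ell=\hh_\ell$. In case (a) this is given by Theorems \ref{thm:three}(a) and \ref{thm:two} when $2\ell\le n$, and by Proposition \ref{prop:large} when $\ell\ge N_s$. Case (b) is Theorems \ref{thm:two} and \ref{thm:linear}. In case (c), the inequality $n\le1+\frac{d_1+n-1}{s}$ says that $d>n(s-1)$, so Theorem \ref{thm:three}(b) applies.
\end{proof}

\section{Concluding comments and a question}\label{sec:comments}

For $r\ge3$ the arguments give slightly more than Theorem \ref{thm:main}. By Theorem \ref{thm:three}(b), Conjecture \ref{conj:main} holds for every $\ell\ge n$ once $d_1\ge(n-1)(s-1)$. That the secant variety is the whole space in this range is shown in \cite[Proposition 5.14]{C7}, by means of the same complete intersection. What is added here is that the integers $a_j$ predict this with no upper bound on $\ell$. Also, Lemma \ref{lem:bounds} gives $h_\ell\ge\max\{0,a_d\}\ge\hh_\ell$, so the conjectured dimension is an upper bound whenever $r\geq 3$ and $\ell\le n$. This may be compared with \cite[Proposition 5.17]{C7}, which gives the bound for $2\ell=n+1$.

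The incidence variety of Lemma \ref{lem:hl} has an analogue for $\lambda=[d-k,k]$, in which a functional $\varphi$ is sorted by the rank of the pairing it induces between forms of degrees $k$ and $d-k$. For $k\ge2$ the dimensions of these rank loci are much harder to control. Can they be bounded well enough to give further cases of Conjecture \ref{conj:main}?

\end{document}
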